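\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cp}{\rtimes}
\newcommand{\AT}{\mathbb{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FO}{\mathbb{H}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}
\title{Bosonization of Hopf monads without exactness assumptions}
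\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the exactness assumptions from the bosonization theorem of Brugui\`eres, Lack and Virelizier. Let $T$ be a retract of a Hopf monad $P$ on any monoidal category. The retraction comes from a decomposition of $P$ as the cross product of $T$ by a central Hopf algebra if and only if one explicit idempotent of $P(\un)$ splits. The decomposition can fail, but it always holds in the Cauchy completion. We also obtain a necessary and sufficient condition when $P$ is only a bimonad.

The same method applies when no retraction is given. On a Cauchy complete monoidal category, a Hopf monad admits a strength compatible with its comonoidal structure if and only if it is the cross product of a monoidal reflection by a central Hopf algebra. On any monoidal category, the representable Hopf monads are exactly the conservative ones admitting such a strength.

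As applications, we describe all Hopf monads on sets and on Cauchy complete cocartesian categories, and all linear Hopf monads on modules over a commutative ring.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section*{Introduction}

Hopf monads were defined on autonomous categories by Brugui\`eres and Virelizier~\cite{BV}, and on general monoidal categories by Brugui\`eres, Lack and Virelizier~\cite{BLV}. The basic examples are the \emph{representable} Hopf monads $A\otimes_\sigma ?$, where $(A,\sigma)$ is a Hopf algebra in the center of the ambient category $\cc$.

Two theorems of \cite{BLV} explain how to recognize a Hopf algebra inside a Hopf monad. By the representability theorem \cite[Theorem~5.7]{BLV}, a Hopf monad is representable if and only if it admits an augmentation, that is, a bimonad morphism to the identity. The bosonization theorem \cite[Corollary~5.12]{BLV} is the relative version: if a Hopf monad $T$ is a retract of a Hopf monad $P$, then $P$ is a cross product $\AT\cp_\sigma T$, where $(\AT,\sigma)$ is a Hopf algebra in the center of the category of $T$-modules. This extends the theorem of Radford and Majid on Hopf algebras with a projection \cite{Rad,Maj}. Ghobadi has applied it to Hopf algebroids \cite[Section~7]{Gho}.

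The bosonization theorem is proved in \cite{BLV} under three assumptions: $\cc$ has reflexive coequalizers, the monoidal product preserves them, and $P$ preserves them. The first excludes most triangulated categories and most categories of projective modules. The third can fail even on abelian groups (Example~\ref{exa-torsion}). Moreover, both theorems start from a given retraction. This raises the following questions:
\begin{itemize}
\item What is needed for the bosonization theorem to hold?
\item May $P$ be just a bimonad, as in Radford's theorem for bialgebras?
\item When does a Hopf monad decompose without a retraction being given?
\item What are the Hopf monads on sets, or on modules over a commutative ring?
\end{itemize}
We address all four by means of a single decomposition theorem.

In Section~\ref{sect-functors}, we prove this theorem. It concerns \emph{Hopf $T$-functors}, which are endofunctors $Q$ endowed with a right action $QT\to Q$ and a compatible coaction $Q(X\otimes Y)\to QX\otimes TY$. Under an invertibility condition, which we call regularity, the object $Q\un$ carries a canonical idempotent. If this idempotent splits through an object $A$, then $Q\simeq A\otimes T$. The point of the proof is that each pair of morphisms one has to coequalize is isomorphic to the product of one fixed contractible pair by an object. Its coequalizer is therefore preserved by every functor.

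The idea of replacing (co)equalizers by an idempotent is not new. The idempotent is Radford's for bialgebras over a field. Bespalov and Drabant \cite{Bes,BD} used it to treat projections and Hopf modules in braided categories with split idempotents. Related results on Hopf modules are due to Mesablishvili and Wisbauer \cite{MW} for augmented bimonads, and to B\"ohm, Chen and Zhang \cite{BCZ} for duoidal categories. In our setting $T$ is neither represented by an object nor augmented, and it need not be conservative, so the fundamental theorem of Hopf modules may fail for it.

In Section~\ref{sect-boson}, we deduce a necessary and sufficient condition for a bimonad $P$ with a left pre-Hopf retract $T$ to be a bosonization of $T$ (Theorem~\ref{thm-main}). When $P$ is a Hopf monad, the condition is just that the canonical idempotent of $P\un$ splits. Hence the two preservation assumptions of \cite{BLV} are superfluous, and only one coequalizer has to exist. We show by an example that this last condition cannot be dropped. Passing to the Cauchy completion, we classify the Hopf monads with retract $T$ with no assumption on $\cc$ (Corollary~\ref{cor-hopf}). On Cauchy complete autonomous categories, we obtain Radford's theorem for every bimonad $P$ with a Hopf retract (Corollary~\ref{cor-auto}).

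In Section~\ref{sect-strong}, we replace the retraction by a strength $X\otimes TY\to T(X\otimes Y)$, in the sense of Kock \cite{Kock}, compatible with the comonoidal structure. We prove that on a Cauchy complete category the Hopf monads admitting such a strength are exactly the bosonizations of monoidal reflections (Theorem~\ref{thm-strong}). On an arbitrary monoidal category, a Hopf monad is representable if and only if it is conservative and admits such a strength (Theorem~\ref{thm-rep}).

Unlike an augmentation, a strength often exists automatically. In Section~\ref{sect-class}, we use this to describe all Hopf monads on sets, all Hopf monads on a Cauchy complete cocartesian category, and all linear Hopf monads on modules over a commutative ring. Finitary Hopf monads on sets were treated by Ghobadi \cite{Gho}. Hopf monads on categories with biproducts were studied by Hasegawa and Lemay \cite{HL}, who examined the representable and the idempotent ones as special cases. It turns out that these two cases generate all the others once idempotents split.

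\section{Preliminaries and notations}\label{sect-prelims}

We use the conventions of \cite{BLV}. In particular, we write monoidal categories as if they were strict, and the name of an object also stands for its identity. A functor is \emph{conservative} if it reflects isomorphisms.

\subsection{Idempotents and contractible pairs}\label{sect-contr}
A category is \emph{Cauchy complete} if its idempotents split. The \emph{Cauchy completion} $\overline{\cc}$ of $\cc$ has for objects the idempotents of $\cc$, and contains $\cc$ as a full subcategory. A functor $G$ extends to a functor $\overline{G}$ between the completions. Natural transformations extend uniquely, and invertible ones stay invertible. Thus monoidal structures, bimonads, Hopf monads and their morphisms extend to the completion.

A pair $u,v\co X\rightrightarrows Y$ is \emph{reflexive} if $u$ and $v$ have a common section. It is \emph{contractible} (see \cite{BW}) if there is a morphism $c\co Y\to X$ such that
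$$uc=\id_Y\quad\text{and}\quad vcu=vcv.$$
In that case $vc$ is idempotent, and a morphism $h$ satisfies $hu=hv$ if and only if $hvc=h$. So the pair has a coequalizer if and only if $vc$ splits. This coequalizer is then a split epimorphism, and it is \emph{absolute}, that is, preserved by all functors.

\subsection{Bimonads and Hopf operators}\label{sect-bimon}
Let $(T,\mu,\eta)$ be a monad on $\cc$. We denote by $\cc^T$ the category of $T$-modules, by $U=U_T$ the forgetful functor, by $F=F_T$ the free module functor, and by $\varepsilon$ the counit of the adjunction $(F,U)$. The letter $\MM$ always denotes a module $(M,r)$, so $\varepsilon_\MM=r$. We usually omit $U$ on morphisms. When several monads are involved, their structure maps carry superscripts.

We will use three standard facts. Two $T$-linear morphisms with source $FX$ are equal if they agree after composition with $\eta_X$. The action $r$ is a split coequalizer of $(Tr,\mu_M)$ in $\cc$. The functor $U$ creates coequalizers of pairs which have an absolute coequalizer in $\cc$.

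A \emph{bimonad} on a monoidal category $\cc$ is a monad $T$ with a comonoidal structure
$$T_2(X,Y)\co T(X\otimes Y)\to TX\otimes TY,\qquad T_0\co T\un\to\un,$$
for which $\mu$ and $\eta$ are comonoidal. Then $\cc^T$ is monoidal, with unit $\un=(\un,T_0)$, and $U$ is strict monoidal. Conversely, a left adjoint $G$ of a strict monoidal functor $V$ has a unique comonoidal structure making the unit and the counit comonoidal, and $VG$ is a bimonad. The canonical isomorphism between two left adjoints of $V$ induces an isomorphism of bimonads.

The \emph{Hopf operators} of a bimonad $T$ are the $T$-linear morphisms
\begin{align*}
\FO^l_{X,\MM}&=(TX\otimes r)T_2(X,M)\co T(X\otimes M)\to TX\otimes M,\\
\FO^r_{\MM,X}&=(r\otimes TX)T_2(M,X)\co T(M\otimes X)\to M\otimes TX.
\end{align*}
Their values on free modules are the \emph{fusion operators}. The bimonad $T$ is \emph{left Hopf} if $\FO^l$ is invertible, and \emph{left pre-Hopf} if $\FO^l_{\un,-}$ is invertible. The right-handed notions use $\FO^r$ and $\FO^r_{-,\un}$. A \emph{(pre-)Hopf monad} is both left and right (pre-)Hopf. By \cite[Theorem~2.15]{BLV}, each condition may be checked on the fusion operators. Hence each of them passes to retracts in the category of bimonads.

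\subsection{Central bialgebras}
A \emph{lax half-braiding} for an object $A$ of a monoidal category $\dd$ is a natural transformation $\sigma\co A\otimes ?\to ?\otimes A$ with $\sigma_\un=\id_A$ and $\sigma_{X\otimes Y}=(X\otimes\sigma_Y)(\sigma_X\otimes Y)$. The pairs $(A,\sigma)$ form the lax center of $\dd$, and those with $\sigma$ invertible form the center. A \emph{lax central bialgebra} is a bialgebra in the lax center. A \emph{central Hopf algebra} is a bialgebra in the center having an invertible antipode.

A lax central bialgebra $(A,\sigma)$, with coproduct $\Delta$ and counit $\epsilon$, defines a bimonad $B=A\otimes_\sigma ?$. Its monad structure comes from the algebra $A$, and
$$B_2(X,Y)=(A\otimes\sigma_X\otimes Y)(\Delta\otimes X\otimes Y),\qquad B_0=\epsilon.$$
An \emph{augmentation} of a bimonad $B$ is a bimonad morphism $e\co B\to 1_\dd$. For instance, $\epsilon\otimes ?$ is an augmentation of $A\otimes_\sigma ?$. Given an augmentation $e$, set
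$$u^e_X=(B\un\otimes e_X)B_2(\un,X).$$

\begin{thm}[{\cite[Theorem~5.17, Lemma~5.16, Proposition~5.4]{BLV}}]\label{thm-BLV}
Let $\dd$ be a monoidal category.
\begin{enumerate}[\rm(a)]
\item The functor $(A,\sigma)\mapsto(A\otimes_\sigma ?,\epsilon\otimes ?)$ is an equivalence from lax central bialgebras of $\dd$ to augmented bimonads $(B,e)$ on $\dd$ with $u^e$ invertible.
\item If $(B,e)$ is an augmented left pre-Hopf monad, then $u^e$ is invertible.
\item The bimonad $A\otimes_\sigma ?$ is left (resp.\@ right) Hopf as soon as it is left (resp.\@ right) pre-Hopf. It is left Hopf if and only if $(A,\sigma)$ has an antipode, and Hopf if and only if $(A,\sigma)$ is a central Hopf algebra.
\end{enumerate}
\end{thm}

\subsection{Cross products}\label{sect-cross}
Let $T$ be a bimonad on $\cc$ and $B$ a bimonad on $\cc^T$. The \emph{cross product} $P=B\cp T=UBF$ is the bimonad of the adjunction $(F_BF,UU_B)$. Explicitly,
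\begin{equation}\label{eq-cross}
\begin{aligned}
\mu^P_X&=\mu^B_{FX}B(\varepsilon_{BFX}), & \eta^P_X&=\eta^B_{FX}\eta_X,\\
P_2(X,Y)&=B_2(FX,FY)B(T_2(X,Y)), & P_0&=B_0B(T_0).
\end{aligned}
\end{equation}
This construction is functorial in $B$. Let $K\co(\cc^T)^B\to\cc^P$ be the comparison functor; its image contains the free $P$-modules. By \cite[Lemma~2.17]{BLV}, the left Hopf operators of $P$, $B$ and $T$ satisfy
\begin{equation}\label{eq-comp}
\FO^{l,P}_{X,K\NN}=\FO^{l,B}_{FX,\NN}\,B\bigl(\FO^{l,T}_{X,U_B\NN}\bigr)
\end{equation}
for every $B$-module $\NN$. The right Hopf operators satisfy the mirror formula.

The \emph{bosonization} of $T$ by a lax central bialgebra $(\AT,\sigma)$ of $\cc^T$ is the bimonad
$$\AT\cp_\sigma T=(\AT\otimes_\sigma ?)\cp T.$$
Its underlying functor is $A\otimes T$, where $A=U\AT$.

\section{Hopf functors}\label{sect-functors}

In this section we introduce Hopf functors over a bimonad $T$ on a monoidal category $\cc$, and prove a decomposition theorem for them. It will be applied in Section~\ref{sect-boson} to a bimonad having $T$ as a retract, and in Section~\ref{sect-strong} to the functors $T(X\otimes ?)$.

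\subsection{Hopf functors and regularity}
A \emph{Hopf $T$-functor} is an endofunctor $Q$ of $\cc$ with natural transformations
$$\rho_X\co QTX\to QX\quad\text{and}\quad\delta_{X,Y}\co Q(X\otimes Y)\to QX\otimes TY$$
such that
\begin{gather}
\rho_X\rho_{TX}=\rho_XQ(\mu_X),\qquad \rho_XQ(\eta_X)=\id_{QX},\tag{H1}\label{H1}\\
(\delta_{X,Y}\otimes TZ)\delta_{X\otimes Y,Z}=(QX\otimes T_2(Y,Z))\delta_{X,Y\otimes Z},\tag{H2}\label{H2}\\
(QX\otimes T_0)\delta_{X,\un}=\id_{QX},\tag{H3}\label{H3}\\
\delta_{X,Y}\rho_{X\otimes Y}=(\rho_X\otimes\mu_Y)\delta_{TX,TY}Q(T_2(X,Y)).\tag{H4}\label{H4}
\end{gather}
Morphisms of Hopf $T$-functors are natural transformations commuting with $\rho$ and $\delta$. For an object $X$ of $\cc$ and a $T$-module $\MM$, set
$$\gamma_{X,\MM}=(QX\otimes r)\delta_{X,M}\co Q(X\otimes M)\to QX\otimes M,\qquad \gamma_\MM=\gamma_{\un,\MM}.$$
This is natural in $X$ and $\MM$. If $\NN$ is another $T$-module, with underlying object $N$, then \eqref{H2} and \eqref{H3} give
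\begin{equation}\label{eq-gamma}
\gamma_{X,\NN\otimes\MM}=(\gamma_{X,\NN}\otimes M)\gamma_{X\otimes N,\MM}\quad\text{and}\quad\gamma_{X,\un}=\id_{QX}.
\end{equation}
We call $Q$ \emph{regular} if $\gamma_\MM$ is invertible for every $T$-module $\MM$.

\begin{exa}\label{exa-free}
For any object $A$, the functor $A\otimes T$ is a Hopf $T$-functor, with $\rho=A\otimes\mu$ and $\delta=A\otimes T_2$. Here $\gamma=A\otimes\FO^l$, so $A\otimes T$ is regular if $T$ is left pre-Hopf.
\end{exa}

\begin{lem}\label{lem-regular}
Let $Q$ be a Hopf $T$-functor.
\begin{enumerate}[\rm(a)]
\item If $Q$ is regular and $N$ admits a $T$-action, then $\gamma_{N,-}$ is invertible. In particular, $\FO^l_{N,-}$ is invertible for such $N$ if $T$ is left pre-Hopf.
\item If $\cc$ is left autonomous and $T$ is left Hopf, then $Q$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{eq-gamma} with $X=\un$. Part (b) is the usual argument showing that an oplax module functor over an autonomous category is strong. By \cite[Theorem~3.10]{BLV} and \cite[Theorem~3.8]{BV}, a $T$-module $\MM$ has a left dual $\NN$, with $T$-linear morphisms $\ev\co N\otimes M\to\un$ and $\coev\co\un\to M\otimes N$. Set
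$$\gamma'=(QM\otimes\ev)\bigl(\gamma_{M,\NN}Q(\coev)\otimes M\bigr).$$
By \eqref{eq-gamma} and naturality,
\begin{align*}
\gamma_\MM\gamma'&=(Q\un\otimes M\otimes\ev)\bigl(\gamma_{\MM\otimes\NN}Q(\coev)\otimes M\bigr)\\
&=Q\un\otimes(M\otimes\ev)(\coev\otimes M),\\
\gamma'\gamma_\MM&=(QM\otimes\ev)\gamma_{M,\NN\otimes\MM}Q(\coev\otimes M)=Q\bigl((M\otimes\ev)(\coev\otimes M)\bigr).
\end{align*}
Both are identities.
\end{proof}

\subsection{The decomposition theorem}
For a regular Hopf $T$-functor $Q$, set
\begin{equation}\label{eq-pi}
\pi=\rho_\un\,\gamma_{F\un}^{-1}\,(Q\un\otimes\eta_\un)\co Q\un\to Q\un.
\end{equation}

\begin{thm}\label{thm-dec}
Let $T$ be a left pre-Hopf monad on a monoidal category $\cc$, and $Q$ a regular Hopf $T$-functor. Then $\pi$ is idempotent, and the following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item The idempotent $\pi$ splits;
\item The reflexive pair $Q(T_0),\rho_\un\co QT\un\rightrightarrows Q\un$ has a coequalizer in $\cc$;
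\item The Hopf $T$-functor $Q$ is isomorphic to $A\otimes T$ for some object $A$.
\end{enumerate}
Moreover, if $q\co Q\un\to A$ is a coequalizer as in {\rm(ii)}, then:
\begin{enumerate}[\rm(a)]
\item For every $T$-module $\MM$, the morphism $q_\MM=(q\otimes M)\gamma_\MM\co QM\to A\otimes M$ is an absolute coequalizer of the pair $(Qr,\rho_M)$.
\item The morphisms $\phi_X=(q\otimes TX)\delta_{\un,X}\co QX\to A\otimes TX$ form an isomorphism of Hopf $T$-functors.
\end{enumerate}
\end{thm}

We call $\pi$ the \emph{canonical idempotent} of $Q$. The proof rests on the following lemma, which reduces all the pairs in (a) to the single pair in (ii).

\begin{lem}\label{lem-kappa}
Under the hypotheses of Theorem~\ref{thm-dec}, the morphism
$$\kappa_\MM=\gamma_{T\un,\MM}\,Q(\FO^l_{\un,\MM})\co QTM\to QT\un\otimes M$$
is invertible for every $T$-module $\MM$, and
$$(Q(T_0)\otimes M)\kappa_\MM=\gamma_\MM Q(r),\qquad(\rho_\un\otimes M)\kappa_\MM=\gamma_\MM\rho_M.$$
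\end{lem}

\begin{proof}
The factor $\gamma_{T\un,\MM}$ is invertible by Lemma~\ref{lem-regular}(a), and the other factor because $T$ is left pre-Hopf. The first identity follows from the naturality of $\gamma_{-,\MM}$ and the equality $(T_0\otimes M)\FO^l_{\un,\MM}=r$. For the second, the naturality of $\delta$ and the equality $rT(r)=r\mu_M$ give
$$\kappa_\MM=(QT\un\otimes r\mu_M)\,\delta_{T\un,TM}\,Q(T_2(\un,M)).$$
Hence $(\rho_\un\otimes M)\kappa_\MM=(Q\un\otimes r)\delta_{\un,M}\rho_M$ by \eqref{H4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dec}]
The pair in (ii) has the common section $Q(\eta_\un)$. Let us show that it is contractible, with contraction $c=\gamma_{F\un}^{-1}(Q\un\otimes\eta_\un)$. Note that $\pi=\rho_\un c$.

Since $T_0\co F\un\to\un$ is $T$-linear, we have $(Q\un\otimes T_0)\gamma_{F\un}=Q(T_0)$. Therefore $Q(T_0)c=Q\un\otimes T_0\eta_\un=\id_{Q\un}$. Next, set $\alpha=\rho_\un\gamma_{F\un}^{-1}$. By Lemma~\ref{lem-kappa} for $\MM=F\un$ and \eqref{H1},
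$$\alpha(Q(T_0)\otimes T\un)\kappa_{F\un}=\rho_\un Q(\mu_\un)=\rho_\un\rho_{T\un}=\alpha(\rho_\un\otimes T\un)\kappa_{F\un}.$$
Cancelling $\kappa_{F\un}$ and composing with $QT\un\otimes\eta_\un$, we get $\pi Q(T_0)=\pi\rho_\un$. So the pair is contractible. By Section~\ref{sect-contr}, $\pi$ is idempotent, (i) is equivalent to (ii), and a coequalizer $q$ as in (ii) is absolute.

Given such a $q$, the morphism $q\otimes M$ is an absolute coequalizer of $Q(T_0)\otimes M$ and $\rho_\un\otimes M$. By Lemma~\ref{lem-kappa}, the isomorphisms $\kappa_\MM$ and $\gamma_\MM$ identify this pair with $(Qr,\rho_M)$. This proves (a).

For $\MM=FX$, the pair in (a) is $(Q\mu_X,\rho_{TX})$. By \eqref{H1} it has the coequalizer $\rho_X$, which is split by $Q(\eta_X)$ and $QT(\eta_X)$. So there is an isomorphism $QX\to A\otimes TX$ whose composite with $\rho_X$ is $q_{FX}$. This isomorphism equals $q_{FX}Q(\eta_X)=\phi_X$. We have $\phi_X\rho_X=q_{FX}=(A\otimes\mu_X)\phi_{TX}$, and $\phi$ commutes with the coactions by \eqref{H2}. This proves (b), and shows that (ii) implies (iii).

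Finally (iii) implies (ii), since for $Q=A\otimes T$ the pair in (ii) has the split coequalizer $A\otimes T_0$.
\end{proof}

\section{Split extensions and bosonization}\label{sect-boson}

In this section we determine when a retraction of bimonads comes from a bosonization. The results are stated in Section~\ref{sect-boson-results}, illustrated in Section~\ref{sect-boson-exa}, and proved in Sections~\ref{sect-proof-main} and~\ref{sect-proof-cors}.

\subsection{Characterization of bosonizations}\label{sect-boson-results}
Let $T$ be a bimonad on $\cc$. A \emph{split extension} of $T$ is a bimonad $P$ with bimonad morphisms $f\co T\to P$ and $g\co P\to T$ such that $gf=\id_T$. Morphisms of split extensions are bimonad morphisms commuting with $f$ and $g$. Restriction of actions gives strict monoidal functors $f^*\co\cc^P\to\cc^T$ and $g^*\co\cc^T\to\cc^P$ with $f^*g^*=1_{\cc^T}$. A bosonization $\AT\cp_\sigma T$ is a split extension, with $f$ and $g$ induced by the unit and the counit of $\AT$.

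\begin{lem}\label{lem-split}
A split extension $P$ of $T$ is a Hopf $T$-functor, with
$$\rho_X=\mu^P_XP(f_X)\quad\text{and}\quad\delta_{X,Y}=(PX\otimes g_Y)P_2(X,Y).$$
If $P$ is left pre-Hopf, this Hopf $T$-functor is regular.
\end{lem}

\begin{proof}
Axiom \eqref{H1} holds because $f$ is a morphism of monads, and \eqref{H2} and \eqref{H3} because $g$ is comonoidal. Since $\mu^P$ and $f$ are comonoidal,
$$P_2(X,Y)\rho_{X\otimes Y}=(\rho_X\otimes\rho_Y)P_2(TX,TY)P(T_2(X,Y)).$$
Also $g_Y\rho_Y=\mu_Yg_{TY}P(g_Yf_Y)=\mu_Yg_{TY}$. Together these give \eqref{H4}. The last assertion holds because $\gamma_\MM=\FO^{l,P}_{\un,g^*\MM}$.
\end{proof}

We may therefore speak of regular split extensions, and of their canonical idempotent $\pi\co P\un\to P\un$ given by \eqref{eq-pi}.

\begin{thm}\label{thm-main}
Let $T$ be a left pre-Hopf monad on a monoidal category $\cc$. The functor $(\AT,\sigma)\mapsto\AT\cp_\sigma T$, from lax central bialgebras of $\cc^T$ to split extensions of $T$, is fully faithful. For a split extension $(P,f,g)$ of $T$, the following assertions are equivalent:
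\begin{enumerate}[\rm(i)]
\item It is isomorphic to a bosonization $\AT\cp_\sigma T$;
\item It is regular, and the pair $P(T_0),\,\mu^P_\un P(f_\un)\co PT\un\rightrightarrows P\un$ has a coequalizer in $\cc$;
\item It is regular, and its canonical idempotent splits in $\cc$.
\end{enumerate}
\end{thm}

The Hopf conditions also pass through this correspondence without exactness assumptions.

\begin{prop}\label{prop-hopf}
Let $T$ be a bimonad on $\cc$, and $(\AT,\sigma)$ a lax central bialgebra of $\cc^T$. Set $P=\AT\cp_\sigma T$.
\begin{enumerate}[\rm(a)]
\item $P$ is left Hopf (resp.\@ left pre-Hopf) if and only if $T$ is left Hopf (resp.\@ left pre-Hopf) and $(\AT,\sigma)$ has an antipode.
\item $P$ is Hopf (resp.\@ pre-Hopf) if and only if $T$ is Hopf (resp.\@ pre-Hopf) and $(\AT,\sigma)$ is a central Hopf algebra.
\end{enumerate}
\end{prop}

Call a split extension $(P,f,g)$ \emph{Hopf} if $P$ is a Hopf monad. We obtain the following form of the bosonization theorem, which contains \cite[Corollary~5.12]{BLV}.

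\begin{cor}\label{cor-hopf}
Let $T$ be a Hopf monad on a monoidal category $\cc$.
\begin{enumerate}[\rm(a)]
\item A Hopf split extension of $T$ is isomorphic to the bosonization of $T$ by a central Hopf algebra of $\cc^T$ if and only if its canonical idempotent splits.
\item If $\cc$ is Cauchy complete, or has reflexive coequalizers, then bosonization is an equivalence from central Hopf algebras of $\cc^T$ to Hopf split extensions of $T$.
\item For arbitrary $\cc$, the category of Hopf split extensions of $T$ is equivalent, by bosonization, to the category of those central Hopf algebras $(\AT,\sigma)$ of $\overline{\cc}{}^{\overline{T}}$ such that $A\otimes TX$ is isomorphic to an object of $\cc$ for all $X$ in $\cc$.
\end{enumerate}
\end{cor}

In the presence of duals, no condition on $P$ is needed.

\begin{cor}\label{cor-auto}
Let $T$ be a left Hopf monad on a Cauchy complete left autonomous category $\cc$. Then bosonization is an equivalence from lax central bialgebras of $\cc^T$ to the category of all split extensions of $T$.
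\end{cor}

\subsection{Examples}\label{sect-boson-exa}
The first example relates Theorem~\ref{thm-main} to the classical case. The other two show that neither condition in assertion (iii) can be omitted.

\begin{exa}
Let $f\co H\to E$ and $g\co E\to H$ be bialgebra morphisms in a braided category, with $gf=\id_H$, and assume that $H$ has an antipode $S$. Then $E\otimes ?$ is a split extension of $H\otimes ?$. It is regular, because $\gamma_\MM=(E\otimes r(g\otimes M))(\Delta\otimes M)$ is inverted by the same expression with $Sg$ in place of $g$. Its canonical idempotent is the convolution product of $\id_E$ and $fSg$. This is the idempotent used in \cite{Rad,Bes}.
\end{exa}

\begin{exa}
Let $\cc$ be the category of finite-dimensional vector spaces over a field $\kk$ whose dimension is not $3$. Since $3$ is prime, $\cc$ is a symmetric autonomous category. The Hopf monad $T=\kk[\Zed/2]\otimes ?$ is a retract of the Hopf monad $P=\kk[\Zed/6]\otimes ?$. No object $A$ of $\cc$ satisfies $P\un\simeq A\otimes T\un$. So $P$ is not isomorphic to a bosonization of $T$, even as a functor.

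The idempotent may also fail to split in an additive category. Let $\cc$ be the category of trivializable real vector bundles on the circle. Let $A$ be the flat bundle of Hopf algebras with fibre $\mathbb{R}[\Zed/3]$ and monodromy given by inversion. It is not orientable, so it is not in $\cc$. But for $H=\mathbb{R}[\Zed/2]$, the bundle $A\otimes H\simeq A\oplus A$ is in $\cc$. The canonical idempotent of the split extension $A\otimes H\otimes ?$ of $H\otimes ?$ has image $A$, and so does not split in $\cc$.
\end{exa}

\begin{exa}
On the cartesian category of sets, let $P$ be the monad $X\mapsto X\times X$, with diagonal unit and product $((a,b),(c,d))\mapsto(a,d)$. The first projection makes $P$ a split extension of the identity. It is not regular, since $\gamma_M$ is the first projection $M\times M\to M$. So it is not a bosonization, although idempotents split.
\end{exa}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sect-proof-main}
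Assertions (ii) and (iii) are equivalent by Theorem~\ref{thm-dec}.

Let us prove that (i) implies (ii). Let $B=\AT\otimes_\sigma ?$, with augmentation $e$, and let $P=B\cp T$. Thus $f_X=\eta^B_{FX}$ and $g_X=e_{FX}$. By \eqref{eq-cross} and the naturality of $\varepsilon$,
$$\rho_X=\mu^B_{FX}B(\eta^B_{FX})B(\varepsilon_{FX})=A\otimes\mu_X.$$
The counit of $\AT$ is a morphism in the lax center, so $(B\MM\otimes e_\NN)B_2(\MM,\NN)$ is the identity. Hence $\delta_{X,Y}=A\otimes T_2(X,Y)$. So $P$ is the Hopf $T$-functor of Example~\ref{exa-free}, and (ii) follows from Theorem~\ref{thm-dec}.

\medskip
Let us prove that (ii) implies (i). Let $q\co P\un\to A$ be a coequalizer of the given pair. For a $T$-module $\MM$, the morphisms $Pr,\rho_M\co F_PTM\to F_PM$ are $P$-linear. By Theorem~\ref{thm-dec}(a), they have the absolute coequalizer $q_\MM=(q\otimes M)\gamma_\MM$ in $\cc$. So $A\otimes M$ underlies a $P$-module $f_!\MM$ such that $q_\MM\co F_PM\to f_!\MM$ is their coequalizer in $\cc^P$.

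A $P$-linear morphism $w\co F_PM\to\NN$ coequalizes this pair if and only if $w\eta^P_M$ is a $T$-linear morphism $\MM\to f^*\NN$. Therefore $f_!$ is left adjoint to $f^*$, with unit $q_\MM\eta^P_M$. Let $B=f^*f_!$ be the resulting bimonad on $\cc^T$; this is the cross quotient of \cite[Section~4.4]{BLV}. Denote by $\varepsilon'$ the counit of $(f_!,f^*)$, and set
$$e_\MM=f^*(\varepsilon'_{g^*\MM})\co B\MM\to\MM.$$
This makes sense because $f^*g^*=1_{\cc^T}$. The natural transformation $e$ is comonoidal since $\varepsilon'$ is. It satisfies $e\eta^B=\id$ by a triangle identity, and $e\mu^B=eB(e)$ by naturality of $\varepsilon'$. So $e$ is an augmentation of $B$.

For $T$-modules $\MM$ and $\NN$, we have
$$B_2(\MM,\NN)\,q_{\MM\otimes\NN}=(q_\MM\otimes q_\NN)P_2(M,N)\quad\text{and}\quad e_\MM q_\MM=rg_M.$$
Indeed, the first equation is between $P$-linear morphisms $F_P(M\otimes N)\to f_!\MM\otimes f_!\NN$ whose composites with $\eta^P$ both equal $\eta^B_\MM\otimes\eta^B_\NN$. The second is between $P$-linear morphisms $F_PM\to g^*\MM$ whose composites with $\eta^P$ both equal $\id_M$. Since $q_\un=q$, it follows that
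$$u^e_\MM\,q_\MM=(q\otimes rg_M)P_2(\un,M)=(q\otimes M)\gamma_\MM=q_\MM.$$
As $q_\MM$ is an epimorphism, the morphism of $\cc$ underlying $u^e_\MM$ is the identity. By Theorem~\ref{thm-BLV}(a), $(B,e)$ is isomorphic to $\AT\otimes_\sigma ?$ as an augmented bimonad, for some lax central bialgebra $(\AT,\sigma)$ of $\cc^T$.

Now $F_P$ and $f_!F$ are both left adjoint to $U_P=Uf^*$. This gives an isomorphism of bimonads $\psi\co P\to B\cp T$, whose components are the $P$-linear morphisms with $\psi_X\eta^P_X=\eta^B_{FX}\eta_X$. The $T$-linear morphisms $\psi_Xf_X$ and $\eta^B_{FX}$ agree after composition with $\eta_X$, so they are equal. The $P$-linear morphisms $e_{FX}\psi_X$ and $g_X$ from $F_PX$ to $g^*FX$ agree after composition with $\eta^P_X$, so they are equal. Thus $\psi$ is an isomorphism of split extensions, which proves (i).

\medskip
It remains to prove full faithfulness. Let $B=\AT\otimes_\sigma ?$ and $P=B\cp T$. Set $q_\MM=B(\varepsilon_\MM)=A\otimes r$. This is a split coequalizer in $\cc$ of the pair $(Pr,\rho_M)$, and it is natural in $\MM$. By \eqref{eq-cross} and naturality, we have
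\begin{equation}\label{eq-descend}
\begin{aligned}
\varepsilon_{B\MM}T(q_\MM)&=q_\MM\mu^P_Mf_{PM}, & e_\MM q_\MM&=rg_M,\\
\mu^B_\MM q_{B\MM}P(q_\MM)&=q_\MM\mu^P_M, & \eta^B_\MM&=q_\MM\eta^P_M,\\
B_2(\MM,\NN)q_{\MM\otimes\NN}&=(q_\MM\otimes q_\NN)P_2(M,N), & B_0q_\un&=P_0.
\end{aligned}
\end{equation}
Let $P'=B'\cp T$ be a second bosonization, and $h\co P\to P'$ a morphism of split extensions. Then $h_X\rho_X=\rho'_Xh_{TX}$. So there is a unique morphism $k_\MM\co A\otimes M\to A'\otimes M$ in $\cc$ such that
\begin{equation}\label{eq-k}
k_\MM q_\MM=q'_\MM h_M,
\end{equation}
and it is natural in $\MM$. Each $q_\MM$ is a split epimorphism, and $h$ commutes with the structure maps on the right-hand sides of \eqref{eq-descend}. Hence the first identity of \eqref{eq-descend} shows that $k_\MM$ is $T$-linear, and the other five show that $k\co B\to B'$ is a morphism of augmented bimonads. For instance,
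\begin{align*}
k_\MM\mu^B_\MM q_{B\MM}P(q_\MM)&=q'_\MM\mu^{P'}_MP'(h_M)h_{PM}
=\mu^{B'}_\MM q'_{B'\MM}P'(k_\MM q_\MM)h_{PM}\\
&=\mu^{B'}_\MM B'(k_\MM)k_{B\MM}\,q_{B\MM}P(q_\MM).
\end{align*}
Since $q_{FX}=\rho_X$, we have $k_{FX}=h_X$. Conversely, any natural transformation $k\co B\to B'$ with $k_F=h$ satisfies \eqref{eq-k}, by naturality with respect to $\varepsilon_\MM$. So $h$ comes from a unique morphism of augmented bimonads, and we conclude by Theorem~\ref{thm-BLV}(a).\qed

\subsection{Proof of Proposition~\ref{prop-hopf} and of the corollaries}\label{sect-proof-cors}

\begin{proof}[Proof of Proposition~\ref{prop-hopf}]
Set $B=\AT\otimes_\sigma ?$. By Theorem~\ref{thm-BLV}(c), it suffices to prove the following claim and its right-handed version: $P$ is left (pre-)Hopf if and only if $T$ is left (pre-)Hopf and $B$ is left Hopf.

The `if' part follows from \eqref{eq-comp}. Conversely, assume that $P$ is left (pre-)Hopf. Then so is its retract $T$. Let $\NN$ be a $B$-module, with underlying object $N$ in $\cc$, and let $X$ be $\un$ or $T\un$. Then $X$ admits a $T$-action, and so a $P$-action by means of $g$. By Lemma~\ref{lem-regular}(a), both $\FO^{l,T}_{X,-}$ and $\FO^{l,P}_{X,-}$ are invertible. So $\FO^{l,B}_{FX,\NN}$ is invertible by \eqref{eq-comp}.

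Viewed in $\cc$, the natural transformation $\FO^{l,B}_{-,\NN}$ is an endomorphism of the functor $A\otimes U(?)\otimes N$. This functor sends the fork $FT\un\rightrightarrows F\un\to\un$ to a split coequalizer. Hence $\FO^{l,B}_{\un,\NN}$ is invertible. So $B$ is left pre-Hopf, and it is left Hopf by Theorem~\ref{thm-BLV}(c).

The right-handed version is proved in the same way, using the mirror of Lemma~\ref{lem-regular}(a) and the functors $A\otimes N\otimes U(?)$ and $N\otimes A\otimes U(?)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor-hopf} and~\ref{cor-auto}]
Hopf split extensions are regular by Lemma~\ref{lem-split}, and the pair in Theorem~\ref{thm-main}(ii) is reflexive. So Parts (a) and (b) of Corollary~\ref{cor-hopf} follow from Theorem~\ref{thm-main} and Proposition~\ref{prop-hopf}(b).

By Section~\ref{sect-contr}, the functor $P\mapsto\overline{P}$ from Hopf split extensions of $T$ to those of $\overline{T}$ is fully faithful. By transport of structure, its essential image consists of the extensions which send each object of $\cc$ to an object isomorphic to one of $\cc$. Part (c) therefore follows from Part (b) applied to $\overline{T}$.

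Corollary~\ref{cor-auto} follows from Theorem~\ref{thm-main} and Lemma~\ref{lem-regular}(b).
\end{proof}

\section{Hopf monads with a strength}\label{sect-strong}

In this section no retraction is given. We construct one from a strength, and deduce a new characterization of representable Hopf monads.

\subsection{Strengths and monoidal reflections}\label{sect-strong-results}
A \emph{strength} for a bimonad $T$ on $\cc$ is a natural transformation $t_{X,Y}\co X\otimes TY\to T(X\otimes Y)$ such that
\begin{gather}
t_{\un,Y}=\id_{TY},\qquad t_{X\otimes Y,Z}=t_{X,Y\otimes Z}(X\otimes t_{Y,Z}),\tag{S1}\label{S1}\\
t_{X,Y}(X\otimes\eta_Y)=\eta_{X\otimes Y},\qquad t_{X,Y}(X\otimes\mu_Y)=\mu_{X\otimes Y}T(t_{X,Y})t_{X,TY},\tag{S2}\label{S2}\\
T_2(X\otimes Y,Z)\,t_{X,Y\otimes Z}=(t_{X,Y}\otimes TZ)(X\otimes T_2(Y,Z)).\tag{S3}\label{S3}
\end{gather}
Axioms \eqref{S1} and \eqref{S2} are the usual ones for a strong monad \cite{Kock}. Axiom \eqref{S3} says that $T_2$ is a strong natural transformation in its first variable. We do not assume that $t$ is invertible.

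A bimonad $L$, with unit $\ell$, is \emph{idempotent} if its product is invertible. We then identify $\cc^L$ with the full subcategory of objects $N$ such that $\ell_N$ is invertible. In this way idempotent bimonads correspond, up to isomorphism, to \emph{reflective monoidal subcategories}: full, replete, reflective subcategories containing $\un$ and stable under $\otimes$. An idempotent bimonad is pre-Hopf, since $\FO^l_{\un,N}\ell_N=\ell_\un\otimes N$ and $\FO^r_{N,\un}\ell_N=N\otimes\ell_\un$ for $N$ in $\cc^L$.

By a \emph{monoidal reflection} we mean an idempotent bimonad $L$ such that $L_2$ is invertible. Such a bimonad is clearly a Hopf monad.

\begin{thm}\label{thm-strong}
Let $\cc$ be a Cauchy complete monoidal category, and $T$ a bimonad on $\cc$. The following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item $T$ is a Hopf monad and admits a strength;
\item $T\simeq A\cp_\sigma L$ as bimonads, for a monoidal reflection $L$ and a central Hopf algebra $(A,\sigma)$ of $\cc^L$.
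\end{enumerate}
If $\cc$ is braided, they are also equivalent to:
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item $T$ is a pre-Hopf monad and admits a strength.
\end{enumerate}
In {\rm(ii)}, the objects of $\cc^L$ are exactly the objects of $\cc$ admitting a $T$-action.
\end{thm}

\begin{thm}\label{thm-rep}
A Hopf monad $T$ on an arbitrary monoidal category is representable by a central Hopf algebra if and only if it is conservative and admits a strength. If $T$ is conservative, every strength $t$ for $T$ is invertible, and the formula $e_X=(X\otimes T_0)t_{X,\un}^{-1}$ defines a bijection from strengths to augmentations of $T$.
\end{thm}

Both theorems are proved in Section~\ref{sect-proof-strong}.

\subsection{From strengths to retractions}
Let $T$ be a bimonad on $\cc$ with a strength $t$. Denote by $\dd$ the full subcategory of objects admitting a $T$-action. It contains $\un$ and every $TX$, and is stable under $\otimes$.

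Call a morphism $w$ a \emph{$T$-equivalence} if $Tw$ is invertible, that is, if $Fw$ is invertible. By adjunction, this means that $\Hom_\cc(w,N)$ is bijective for all $N$ in $\dd$. In particular, a $T$-equivalence between objects of $\dd$ is invertible.

\begin{lem}\label{lem-QX}
For each object $X$, the functor $Q=T(X\otimes ?)$ is a Hopf $T$-functor, with
$$\rho_Y=\mu_{X\otimes Y}T(t_{X,Y})\quad\text{and}\quad\delta_{Y,Z}=T_2(X\otimes Y,Z).$$
It satisfies $\gamma_\MM=\FO^l_{X,\MM}$. Moreover, $X\otimes ?$ preserves $T$-equivalences.
\end{lem}

\begin{proof}
Axiom \eqref{H1} follows from \eqref{S2}, and \eqref{H2} and \eqref{H3} hold because $T$ is comonoidal. The two sides of \eqref{H4} at $(Y,Z)$ are $T$-linear morphisms
$$F(X\otimes T(Y\otimes Z))\to F(X\otimes Y)\otimes FZ.$$
Their composites with $\eta$ are the two sides of \eqref{S3}, so they are equal. The formula for $\gamma_\MM$ holds by definition. Finally, $Q$ is a retract of $QT$ by \eqref{H1}, so $Qw$ is invertible whenever $Tw$ is.
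\end{proof}

The next lemma is the place where Theorem~\ref{thm-dec} enters.

\begin{lem}\label{lem-j}
Assume that $\cc$ is Cauchy complete and $T$ is pre-Hopf. Let $X$ be an object such that $\FO^l_{X,-}$ is invertible. Then there exist a $T$-equivalence $j\co X\to X'$, with $X'$ in $\dd$, and isomorphisms $\phi_Y\co T(X\otimes Y)\to X'\otimes TY$ such that
$$\phi_Y\,t_{X,Y}=j\otimes TY.$$
In particular, $t_{X,-}$ is invertible for every $X$ in $\dd$.
\end{lem}

\begin{proof}
The Hopf $T$-functor $Q=T(X\otimes ?)$ is regular. By Theorem~\ref{thm-dec}, the pair $T(X\otimes T_0),\rho_\un$ has an absolute coequalizer $q\co TX\to X'$, and the morphisms
$$\phi_Y=(q\otimes TY)T_2(X,Y)$$
are invertible. This pair is $T$-linear, so $X'$ has an action $s$ for which $q\co FX\to(X',s)$ is $T$-linear. Set $j=q\eta_X$, so that $q=sT(j)$. Then
$$\phi_\un=\FO^r_{(X',s),\un}\,T(j).$$
Since $T$ is right pre-Hopf, $j$ is a $T$-equivalence. Next,
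$$qt_{X,\un}=q\rho_\un\eta_{X\otimes T\un}=qT(X\otimes T_0)\eta_{X\otimes T\un}=j\otimes T_0.$$
So \eqref{S3} gives $\phi_Yt_{X,Y}=(qt_{X,\un}\otimes TY)(X\otimes T_2(\un,Y))=j\otimes TY$.

If $X$ is in $\dd$, then $\FO^l_{X,-}$ is invertible by Lemma~\ref{lem-regular}(a). In that case $j$ is a $T$-equivalence between objects of $\dd$, so it is invertible, and so is $t_{X,Y}$.
\end{proof}

Let $\ee$ be the full subcategory of objects $X$ such that $t_{X,-}$ is invertible. It is stable under retracts, and by \eqref{S1} it contains $\un$ and is stable under $\otimes$.

\begin{lem}\label{lem-aug}
Assume that $T(\ee)\subset\ee$. Then $e_X=(X\otimes T_0)t_{X,\un}^{-1}$ defines an augmentation of the restriction of $T$ to $\ee$, and for $X$ in $\ee$,
\begin{equation}\label{eq-tinv}
(e_X\otimes TY)T_2(X,Y)\,t_{X,Y}=\id_{X\otimes TY}.
\end{equation}
\end{lem}

\begin{proof}
Clearly $e$ is natural and $e_\un=T_0$. By \eqref{S2}, we have $e_X\eta_X=\id_X$ and
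\begin{align*}
e_X\mu_X\,T(t_{X,\un})t_{X,T\un}&=X\otimes T_0\mu_\un=X\otimes T_0T(T_0)\\
&=e_XT(X\otimes T_0)t_{X,T\un}=e_XT(e_X)\,T(t_{X,\un})t_{X,T\un}.
\end{align*}
So $e$ is a morphism of monads. By \eqref{S3}, the left-hand side of \eqref{eq-tinv} equals $(e_Xt_{X,\un}\otimes TY)(X\otimes T_2(\un,Y))$, which is the identity. Finally, let $X$ and $Y$ be in $\ee$. By \eqref{S1} and \eqref{eq-tinv},
$$(e_X\otimes e_Y)T_2(X,Y)\,t_{X\otimes Y,\un}=X\otimes e_Yt_{Y,\un}=X\otimes Y\otimes T_0=e_{X\otimes Y}\,t_{X\otimes Y,\un}.$$
So $e$ is comonoidal.
\end{proof}

\begin{prop}\label{prop-prehopf}
Let $T$ be a pre-Hopf monad with a strength on a Cauchy complete monoidal category $\cc$. Then $\dd$ is a reflective monoidal subcategory of $\cc$. If $L$ denotes its idempotent bimonad, then $T\simeq A\cp_\sigma L$ for a central Hopf algebra $(A,\sigma)$ of $\dd$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-j} we have $\dd\subset\ee$, so $T(\ee)\subset\ee$. Lemma~\ref{lem-aug} provides an augmentation $e$ of the restriction $T'$ of $T$ to $\ee$. Each $e_X$ is a $T$-action, so $\dd=\ee$. In particular $\dd$ is stable under retracts. By Theorem~\ref{thm-BLV}, the augmented pre-Hopf monad $T'$ is isomorphic to $A\otimes_\sigma ?$ for a central Hopf algebra $(A,\sigma)$ of $\dd$.

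Let $X$ be any object of $\cc$. The pair $\mu_X,e_{TX}\co T^2X\rightrightarrows TX$ is contractible, with contraction $T(\eta_X)$. Indeed $\mu_XT(\eta_X)=\id_{TX}$, and
$$e_{TX}T(\eta_X)\mu_X=e_{TX}\mu_{TX}T^2(\eta_X)=e_{TX}e_{T^2X}T^2(\eta_X)=e_{TX}T(\eta_X)e_{TX}.$$
Let $TX\to LX$ be its coequalizer. The object $LX$ is a retract of $TX$, so it lies in $\dd$. For $N$ in $\dd$, any morphism $h\co TX\to N$ satisfies $he_{TX}=e_NT(h)$. So $h$ coequalizes the pair if and only if it is $T$-linear from $FX$ to $(N,e_N)$. We obtain bijections
$$\Hom_\cc(LX,N)\simeq\Hom_{\cc^T}(FX,(N,e_N))\simeq\Hom_\cc(X,N),$$
natural in $N$. Hence $\dd$ is reflective.

Finally $\cc^T=\dd^{T'}$, and $U_T$ is the composite of the strict monoidal functors $\dd^{T'}\to\dd\to\cc$. By uniqueness of left adjoints, $T\simeq T'\cp L\simeq A\cp_\sigma L$.
\end{proof}

\subsection{From retractions to strengths}

\begin{lem}\label{lem-converse}
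Let $g\co T\to L$ be a morphism from a bimonad to a monoidal reflection. Assume that
$$\theta_{X,Y}=(g_X\otimes TY)T_2(X,Y)\co T(X\otimes Y)\to LX\otimes TY$$
is invertible for all $X,Y$. Then $t_{X,Y}=\theta_{X,Y}^{-1}(\ell_X\otimes TY)$ is a strength for $T$.
\end{lem}

\begin{proof}
Since $g$ is a morphism of bimonads and $L_0=\ell_\un^{-1}$, we have
\begin{gather*}
\theta_{\un,Y}=\ell_\un\otimes TY,\qquad\theta_{X,Y}\eta_{X\otimes Y}=\ell_X\otimes\eta_Y,\\
(L_2(X,Y)\otimes TZ)\theta_{X\otimes Y,Z}=(LX\otimes\theta_{Y,Z})\theta_{X,Y\otimes Z},\\
\theta_{X,Y}\mu_{X\otimes Y}=(\mu^L_X\otimes\mu_Y)\theta_{LX,TY}T(\theta_{X,Y}),\\
(\theta_{X,Y}\otimes TZ)T_2(X\otimes Y,Z)=(LX\otimes T_2(Y,Z))\theta_{X,Y\otimes Z}.
\end{gather*}
The first line gives the first equations of \eqref{S1} and \eqref{S2}. The isomorphism on the second line sends both sides of the second equation of \eqref{S1} to $\ell_X\otimes\ell_Y\otimes TZ$. The third line and the naturality of $\theta$ give
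$$\theta_{X,Y}\mu_{X\otimes Y}T(t_{X,Y})t_{X,TY}=(\mu^L_XL(\ell_X)\otimes\mu_Y)\theta_{X,TY}t_{X,TY}=\ell_X\otimes\mu_Y,$$
which is the second equation of \eqref{S2}. By the fourth line, $\theta_{X,Y}\otimes TZ$ sends both sides of \eqref{S3} to $\ell_X\otimes T_2(Y,Z)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-strong} and~\ref{thm-rep}}\label{sect-proof-strong}

\begin{proof}[Proof of Theorem~\ref{thm-strong}]
Assume (ii). Then $T$ is a Hopf monad by Proposition~\ref{prop-hopf}. For the retraction $g\co A\cp_\sigma L\to L$, the morphism
$$\theta_{X,Y}=(\sigma_{LX}\otimes LY)(A\otimes L_2(X,Y))$$
is invertible. So (i) holds by Lemma~\ref{lem-converse}. Since there are monad morphisms $L\to T$ and $T\to L$, an object admits a $T$-action if and only if it admits an $L$-action. This proves the last assertion of the theorem.

Clearly (i) implies (iii). Now assume either (i), or that (iii) holds and $\cc$ is braided. By Proposition~\ref{prop-prehopf}, $T\simeq A\cp_\sigma L$ with $\cc^L=\dd$, and we only have to show that $L_2$ is invertible.

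Each $\ell_X$ is a $T$-equivalence, being a reflection into $\dd$. By Lemma~\ref{lem-QX}, so is $X\otimes\ell_Y$. We claim that $\ell_X\otimes LY$ is a $T$-equivalence too. If $\cc$ is braided, it is isomorphic to $LY\otimes\ell_X$. If $T$ is Hopf, choose an action on $LY$; then $\FO^l$ identifies $T(\ell_X\otimes LY)$ with $T(\ell_X)\otimes LY$. This proves the claim. Hence
$$L_2(X,Y)\ell_{X\otimes Y}=\ell_X\otimes\ell_Y$$
is a $T$-equivalence. So $L_2(X,Y)$ is a $T$-equivalence between objects of $\dd$, and it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rep}]
Let $e$ be an augmentation of $T$. Then $1_\cc$ is a retract of $T$, so $T$ is conservative. Lemma~\ref{lem-converse} applies to $L=1_\cc$ and $g=e$, because $\theta_{X,Y}=\FO^r_{(X,e_X),Y}$. It yields the strength $t=\theta^{-1}$, which satisfies $(X\otimes T_0)t_{X,\un}^{-1}=e_X$.

Conversely, assume that $T$ is conservative and has a strength $t$. Extend $T$ and $t$ to $\overline{\cc}$, and let $X,Y$ be objects of $\cc$. Since $\overline{T}$ is a Hopf monad, Lemma~\ref{lem-j} applies to $X$. It gives a $\overline{T}$-equivalence $j$ and an isomorphism $\phi_Y$ with $\phi_Yt_{X,Y}=j\otimes TY$. The operator $\FO^l_{-,FY}$ identifies $\overline{T}(j\otimes TY)$ with $\overline{T}(j)\otimes TY$, which is invertible. So $T(t_{X,Y})$ is invertible, and hence so is $t_{X,Y}$. Thus $\ee=\cc$, and Lemma~\ref{lem-aug} yields an augmentation $e$ of $T$. By \eqref{eq-tinv}, the strength associated with $e$ is $t$.

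This proves the stated bijection. The first assertion follows, since by Theorem~\ref{thm-BLV} a Hopf monad is representable if and only if it admits an augmentation.
\end{proof}

\subsection{On the hypotheses}
Conservativity cannot be omitted from Theorem~\ref{thm-rep}, as Example~\ref{exa-torsion} below shows. Here we show that Axiom~\eqref{S3} is needed, and that `Hopf' cannot be replaced by `left Hopf'. We use a variant, for monoids, of the Hopf group-coalgebras of Turaev (see \cite{Vir}).

Let $G\to\Gamma$ be a surjective morphism of monoids. Assume that its fibres $G_\alpha$ are profinite sets and that the products $G_\alpha\times G_\beta\to G_{\alpha\beta}$ are continuous. Let $\oo_\alpha$ be the algebra of locally constant functions from $G_\alpha$ to a field $\kk$. On the category of $\Gamma$-graded vector spaces, the formula
$$(TX)_\alpha=\oo_\alpha\otimes X_\alpha$$
defines a conservative monad. It is a bimonad, with $T_2$ and $T_0$ dual to the product and the unit of $G$. Its left and right fusion operators are dual to the maps $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(ab,a)$ on $G_\alpha\times G_\beta$. Algebra morphisms $\oo_\alpha\to\kk$ are evaluations at points, so augmentations of $T$ correspond to multiplicative sections of $G\to\Gamma$.

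\begin{exa}
For the group extension $\Zed/4\to\Zed/2$, the bimonad $T$ is a conservative Hopf monad with no augmentation. As a monad it is isomorphic to $(\kk\times\kk)\otimes ?$, so it admits a natural transformation $t$ satisfying \eqref{S1} and \eqref{S2}.
\end{exa}

\begin{exa}
We construct a conservative left Hopf monad with a strength and no augmentation. Let $\Lambda$ be the additive group of $\mathbb{F}_2\times\mathbb{F}_2[[z]]$, which we write multiplicatively. Let $\varphi$ be its endomorphism $(c,p)\mapsto(c,zp)$, and let $w$ be the element $(1,1)$. Then $\varphi$ is injective, $w$ has order $2$, and $\Lambda=\varphi(\Lambda)\sqcup w\varphi(\Lambda)$. Let $G$ be the monoid obtained by adjoining to $\Lambda$ two elements $x,y$ with
$$x\lambda=\varphi(\lambda)x,\qquad y\lambda=\lambda y,\qquad yx=wxy\qquad(\lambda\in\Lambda).$$
It is an iterated semidirect product, graded by $\Gamma=\Zed_{\geq0}^2$, and each fibre $G_{(m,n)}=\Lambda x^my^n$ is a left $\Lambda$-torsor. Right multiplications are maps of left torsors, hence bijections between fibres. So $T$ is left Hopf.

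Let $V_{(m,n)}\subset G_{(m,n)}$ be the set of products $v_1\cdots v_my^n$ with $v_i\in\{x,wx\}$. Since $y\{x,wx\}=\{x,wx\}y$, we have $V_\alpha V_\beta=V_{\alpha+\beta}$. The product $V_\alpha\times G_\beta\to G_{\alpha+\beta}$ is a homeomorphism for $\alpha=(1,0)$ and $\alpha=(0,1)$, hence for all $\alpha$. The resulting projections $G_{\alpha+\beta}\to G_\beta$ are compatible with composition and commute with right multiplications. So the dual algebra morphisms $\oo_\beta\to\oo_{\alpha+\beta}$ define a strength for $T$.

Finally, $\lambda x$ and $\lambda'y$ commute only if $\varphi(\lambda')=w\lambda'$. This is impossible in view of the first coordinate. So $G\to\Gamma$ has no multiplicative section.
\end{exa}

The definition of a strength is not left-right symmetric, and we have not determined whether a conservative right Hopf monad with a strength must admit an augmentation.

\section{Classification of Hopf monads on some monoidal categories}\label{sect-class}

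In this section we apply Theorem~\ref{thm-strong} to symmetric monoidal categories on which strengths exist automatically. No monad is assumed to preserve any colimit. We will use the following observation: on a Cauchy complete braided category, an idempotent bimonad admitting a strength is a monoidal reflection. Indeed it is pre-Hopf, so Theorem~\ref{thm-strong} applies to it.

\subsection{Cocartesian categories}

\begin{cor}\label{cor-cocart}
Let $\cc$ be a Cauchy complete category with finite coproducts, viewed as a monoidal category under the coproduct. Every pre-Hopf monad on $\cc$ is a Hopf monad. Up to isomorphism, the Hopf monads on $\cc$ are exactly the bosonizations
$$X\mapsto A\amalg LX,$$
where $L$ is the reflection onto a reflective subcategory stable under finite coproducts, and $A$ is a cogroup in that subcategory.
\end{cor}

\begin{proof}
Let $T$ be a bimonad on $\cc$, and denote by $i_X,i_Y$ the injections into $X\amalg Y$. Let $t_{X,Y}\co X\amalg TY\to T(X\amalg Y)$ have components $\eta_{X\amalg Y}i_X$ and $T(i_Y)$. Axioms \eqref{S1} and \eqref{S2} hold on each summand by naturality and the unit law. Axiom \eqref{S3} holds on $X$ because $\eta$ is comonoidal, and on the other summand by naturality of $T_2$. So every bimonad on $\cc$ admits a strength. In particular, every reflective subcategory stable under finite coproducts defines a monoidal reflection.

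By Theorem~\ref{thm-strong}, it remains to identify the central Hopf algebras $(A,\sigma)$ of a cocartesian category. On $A$, the morphism $\sigma_X\co A\amalg X\to X\amalg A$ is the injection, by naturality with respect to $\un\to X$. On $X$ it is also the injection, because the unit of $A$ is a morphism in the center. So $\sigma$ is the symmetry, and central Hopf algebras are cogroups.
\end{proof}

This applies in particular to Cauchy complete categories with finite biproducts. Every Hopf monad on such a category is thus a cross product of an idempotent one by a representable one, two of the special cases studied in \cite{HL}.

\subsection{Cartesian categories and sets}
A monad on a cartesian category has a unique bimonad structure, the components of $T_2$ being the images of the projections.

\begin{cor}\label{cor-cart}
Let $T$ be a monad on a Cauchy complete cartesian category. The following assertions are equivalent:
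\begin{enumerate}[\rm(i)]
\item $T$ is pre-Hopf and admits a structure of strong monad, that is, a natural transformation $t$ satisfying \eqref{S1} and \eqref{S2};
\item $T\simeq G\times L$, for a reflection $L$ preserving finite products and a group $G$ in the corresponding reflective subcategory.
\end{enumerate}
Such a monad is a Hopf monad.
\end{cor}

\begin{proof}
Axiom \eqref{S3} is automatic. Its first component is the naturality of $t$ with respect to $Y\times Z\to Y$, and its second follows from naturality with respect to $X\to\un$. Dually to the previous proof, central Hopf algebras of a cartesian category are groups. We conclude by Theorem~\ref{thm-strong}.
\end{proof}

\begin{cor}\label{cor-set}
Every pre-Hopf monad on the cartesian category of sets is a Hopf monad. Up to isomorphism, the Hopf monads on sets are:
\begin{enumerate}[\rm(a)]
\item The monads $G\times ?$, where $G$ is a group;
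\item The monad sending every set to a point;
\item The monad fixing the empty set and sending every other set to a point.
\end{enumerate}
\end{cor}

\begin{proof}
Every monad on sets is strong, with $t_{X,Y}(x,-)=T(y\mapsto(x,y))$. So Corollary~\ref{cor-cart} applies. A reflective subcategory is stable under limits and retracts. If it contains a set $S$ with at least two elements, then it contains every non-empty set, as a retract of a power of $S$, and the empty set, as an equalizer of two constant maps. This gives (a). Otherwise it consists of the singletons, or of the sets with at most one element. Both reflections preserve finite products, and groups in these subcategories are trivial. This gives (b) and (c).
\end{proof}

The finitary case of Corollary~\ref{cor-set} is due to Ghobadi \cite{Gho}. The monads (b) and (c) are those of the two inconsistent algebraic theories.

\subsection{Modules over a commutative ring}

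\begin{cor}\label{cor-mod}
Let $\kk$ be a commutative ring. Every $\kk$-linear pre-Hopf monad on the monoidal category of $\kk$-modules is a Hopf monad. Up to isomorphism, the $\kk$-linear Hopf monads are exactly the bosonizations
$$X\mapsto A\otimes_\kk LX,$$
where $L$ is the reflection onto a reflective subcategory containing $\kk$ and stable under $\otimes_\kk$, and $A$ is a Hopf $\kk$-algebra with bijective antipode lying in that subcategory. If the monad is conservative, or if $\kk$ is a field, then $L$ is isomorphic to the identity.
\end{cor}

\begin{proof}
Let $T$ be a $\kk$-linear bimonad. View an element $x$ of a module $X$ as a morphism $\kk\to X$. By linearity of $T$, the formula $t_{X,Y}(x\otimes v)=T(x\otimes Y)(v)$ defines a natural transformation. On elements, \eqref{S1} follows from the functoriality of $T$, and \eqref{S2} and \eqref{S3} from the naturality of $\eta$, $\mu$ and $T_2$. So $t$ is a strength. Reflections are $\kk$-linear, so every reflective monoidal subcategory defines a monoidal reflection. A half-braiding on such a subcategory is the flip, by naturality with respect to the morphisms $\kk\to X$. The first two assertions now follow from Theorem~\ref{thm-strong}.

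If $T$ is conservative, the $T$-equivalences $\ell_X$ are invertible. If $\kk$ is a field, every vector space is a retract of a power of $\kk$, and so lies in any reflective subcategory containing $\kk$.
\end{proof}

\begin{exa}\label{exa-torsion}
Torsion-free abelian groups form a reflective monoidal subcategory of the category of abelian groups. Hence the quotient by the torsion subgroup is a Hopf monad $L$ admitting a strength. It is not representable, since $L\Zed=\Zed$ and $L(\Zed/2)=0$. It does not preserve the coequalizer $\Zed/2$ of the reflexive pair $\Zed^2\rightrightarrows\Zed$ given by $(a,b)\mapsto a$ and $(a,b)\mapsto a+2b$. Consequently no split extension of $L$ satisfies the assumptions of \cite[Corollary~5.12]{BLV}. By Corollary~\ref{cor-hopf}, the Hopf split extensions of $L$ correspond to the torsion-free Hopf algebras over $\Zed$ with bijective antipode.
\end{exa}

\end{document}
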